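\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title[Ergodic measures and Kim--Pillay groups]{On ergodic Keisler measures and Kim--Pillay groups in arbitrary theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\fGen}{fGen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Erg}{Erg}
\DeclareMathOperator{\diam}{diam}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\Las}{\mathrm{Las}}
\newcommand{\haar}{\mathfrak{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
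\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{clm*}{Claim}

\begin{document}

\begin{abstract}
Hoffmann and Rzepecki proved that in a countable amenable NIP theory the ergodic $\aut(\FC)$-invariant Keisler measures are the Haar averages of f-generic types over the Kim--Pillay group. We prove this description for the NIP formulas of an arbitrary theory, with no countability or amenability assumption, and for every relatively type-definable subgroup of $\aut(\FC)$. The Haar averages are approximated by finite averages uniformly in the f-generic type. Hence the ergodic measures form a compact set, over which every invariant measure decomposes uniquely. In an amenable theory, the space of types of any set of NIP formulas is hereditarily amenable.

We also confirm a conjecture of Hoffmann and Krupi\'nski: in every NIP theory, the Bohr compactification of $\aut(\FC)$ below the Ellis flow is $\gal_{\KP}(T)$.
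\end{abstract}

\maketitle

\section{Introduction}

In \cite{HR}, Hoffmann and Rzepecki attached to every f-generic type $p$ of an amenable NIP theory an $\aut(\FC)$-invariant Keisler measure
$$\mu_p\big(\varphi(\bar x;\bar b)\big)=\haar\big(\{[\sigma]\in\gal_{\KP}(T)\;:\;\varphi(\bar x;\bar b)\in\sigma\cdot p\}\big),$$
where $\haar$ is the normalized Haar measure. For countable languages, they proved that these are exactly the ergodic measures \cite[Theorem 5.17]{HR}. We show that countability and amenability can be dropped from this theorem, and that NIP is needed only for the formulas being measured. We also replace $\aut(\FC)$ by any relatively type-definable subgroup, an extension proposed in \cite{HR}.

\subsection{Overview}
Averaging a type over the Kim--Pillay group goes back to Hrushovski and Pillay \cite{HP}. The construction rests on two facts about NIP theories: invariant types are Borel definable, and Lascar-invariant types are KP-invariant. For definably amenable NIP groups, Chernikov and Simon \cite{CS} proved that the analogous averages over $G/G^{00}$ are the ergodic measures and depend continuously on the type. The invariant measures then form a Bauer simplex; see also \cite{CG}. Amenable theories were introduced in \cite{HKP}, and \cite{HR} carries the results of \cite{CS} over to them. Countability is used there for the measurability hypotheses of the Vapnik--Chervonenkis theorem and for the theory of Rosenthal compacta.

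Less is available when only some formulas are NIP. Simon \cite{Sim15} showed that, for an NIP formula $\varphi$, the defining function of a $\varphi$-type invariant over a model is fragmented. As he points out, such a $\varphi$-type need not extend to a complete invariant type. So one cannot argue with its Morley sequences, as is done in \cite{HP}.

\subsection{Tame flows versus spaces of types}
Hoffmann and Krupi\'nski \cite{HKa} recently proved that every ergodic measure on a tame flow has minimal, uniquely ergodic support. On a tame ambit, they obtain each such measure from the Haar measure of an Ellis group. No metrizability is needed. Together with \cite[Theorem 5.4]{HR}, this already shows that the ergodic measures of an amenable NIP theory, in any language, are of the form $\mu_p$.

The abstract theory does not relate its compact groups to $\gal_{\KP}(T)$ and the logic topology. Such a relation can fail even for a two-point subflow of a space of types (Example~\ref{ex: two points}). In \cite{HKb}, Hoffmann and Krupi\'nski show that $\gal_{\KP}(T)$ is the Bohr compactification of $\aut(\FC)$ below the ambit $S_{\bar c}(\FC)$, where $\bar c$ enumerates $\FC$. They conjecture that under NIP it is also the Bohr compactification below the Ellis flow of that ambit; see the introduction and Question 6.15 there.

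\subsection{Results of this paper}
Let $T$ be any complete theory, let $\bar m$ enumerate a small model $M\preceq\FC$, and let
$$G=\{g\in\aut(\FC)\;:\;\models\pi(g\bar m;\bar m)\}$$
be a relatively type-definable subgroup of $\aut(\FC)$, as in \cite{GHK}. It has a compact quotient $K=G/G_{\KP}$, which is $\gal_{\KP}(T)$ when $G=\aut(\FC)$. We work with the following class of flows.

\begin{definition}\label{def: definably tame}
A $G$-flow $Z$ is \emph{definably tame} if it is a factor of a subflow $Y$ of a tame factor $X$ of $S_\Sigma(\FC)$. Here $\Sigma$ is a partial type over $M$, in any number of variables, such that $S_\Sigma(\FC)$ is $G$-invariant. A point of $Z$ is \emph{f-generic} if its $G$-orbit is bounded, and $\fGen(Z)$ is the set of such points.
\end{definition}

In any theory, $S_\Delta(\FC)$ is definably tame for every set $\Delta$ of NIP formulas. If $T$ is NIP, then so is every $G$-subflow of every space of global types. This includes the flow $S_{\bar n}(\FC)$ of \cite{HR}, where our f-generics are the ones defined there.

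\subsubsection*{Decomposition of invariant measures}
Our main result is the following.

\begin{theorem}\label{thm: main}
Let $T$ and $G$ be as above and let $Z$ be a definably tame $G$-flow.
\begin{enumerate}
\item $\fGen(Z)$ is the set of $G_{\KP}$-fixed points. It contains the support of every invariant measure on $Z$.

\item For $p\in\fGen(Z)$, the formula $\mu_p(f)=\int_K f(kp)\,d\haar(k)$ defines an invariant measure. For every $f\in C(Z)$ and $\epsilon>0$ there are $g_1,\ldots,g_s\in G$ such that
$$\Big|\mu_p(f)-\frac1s\sum_{j\leqslant s}f(g_jp)\Big|<\epsilon\qquad\text{for all }p\in\fGen(Z).$$

\item The ergodic measures on $Z$ are exactly the measures $\mu_p$ for $p\in\fGen(Z)$. Moreover, $\mu_p$ is the only invariant measure on $\overline{Gp}$, and its support is the only minimal subflow of $\overline{Gp}$.

\item The map $p\mapsto\mu_p$ is continuous, so the set $\Erg(Z)$ of ergodic measures is compact. Every invariant measure $\mu$ is the barycenter of a unique regular Borel probability measure on $\Erg(Z)$, namely the image of $\mu$ under this map.

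\item If $S_{\pi(\bar x;\bar m)}(\FC)$ carries a $G$-invariant measure, then every minimal subflow of $Z$ is contained in $\fGen(Z)$. In particular, $Z$ is hereditarily amenable.
\end{enumerate}
\end{theorem}

Take $T$ amenable and NIP, $G=\aut(\FC)$ and $Z=S_{\bar n}(\FC)$. Then (5) gives \cite[Theorem 5.4]{HR}, while (3) and (4) give Corollary 5.14, Lemma 5.15 and Theorem 5.17 of \cite{HR} in every language. For $G=\aut(\FC)$, the hypothesis of (5) holds in every amenable theory, NIP or not.

The description cannot be extended to all formulas, as the random graph shows (Example~\ref{ex: random graph}). Proposition~\ref{prop: arbitrary flows} determines which ergodic measures are Haar averages when no tameness is assumed.

\subsubsection*{Bohr compactifications}
The same method settles the conjecture from \cite{HKb}.

\begin{theorem}\label{thm: Bohr}
Let $\mathfrak b\colon G\to B$ be a homomorphism with dense image into a compact group. If $B$, with $G$ acting by left translations, is definably tame, then $\mathfrak b$ factors through a continuous epimorphism $K\to B$. In particular, if $T$ is NIP, then $\gal_{\KP}(T)$ is the Bohr compactification of $\aut(\FC)$ below the Ellis flow of $S_{\bar c}(\FC)$.
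\end{theorem}

Both theorems come from one observation. Suppose an $M$-invariant $\varphi$-type prescribes a pattern of truth values on types $q_1,\ldots,q_r$ over $M$. Then this pattern is consistent for \emph{all} realizations of the $q_i$, and that is an open condition on $(q_1,\ldots,q_r)$. By NIP, for large $r$ these $2^r$ open conditions have no common solution. We use this in place of Morley sequences, the Vapnik--Chervonenkis theorem and Rosenthal compacta. The proofs do not depend on the structural results of \cite{HKa,HKb}.

\subsection{Structure}
Section~\ref{sec: prelim} fixes notation and isolates the openness property just described. Section~\ref{sec: fgen} proves Theorem~\ref{thm: main}(1), and Section~\ref{sec: decomposition} proves the remaining parts. Section~\ref{sec: Bohr} proves Theorem~\ref{thm: Bohr}. Section~\ref{sec: wild} treats flows which are not definably tame. The standard construction of $K$ is given in the appendix.

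\section{Preliminaries}\label{sec: prelim}
Let $T$ be a complete $\CL$-theory. Its monster model $\FC$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa>|\CL|+\aleph_0$. \emph{Small} and \emph{bounded} mean of cardinality less than $\kappa$. We fix $M$, $\bar m$ and $G$ as in the introduction, where $\pi(\bar x;\bar y)$ is a partial type over $\emptyset$ implying $\bar x\equiv\bar y$.

The letter $N$ always denotes a small model containing $M$, with an enumeration $\bar n\supseteq\bar m$. We put $H_N:=\aut(\FC/N)$, so $H_N\leqslant H_M\leqslant G$. For a small tuple $\bar b$, the orbit $G\bar b$ is type-definable over $M$. Indeed, $\bar b'\in G\bar b$ if and only if $\bar m'\bar b'\equiv\bar m\bar b$ for some $\bar m'\models\pi(\bar x;\bar m)$. Hence
$$S_N:=\{t_N(g)\;:\;g\in G\},\qquad\text{where }t_N(g):=\tp(g\bar n/N),$$
is a compact space. The fibers of $t_N$ are the double cosets $H_NgH_N$, and $\iota\colon t_N(g)\mapsto t_N(g^{-1})$ is a homeomorphism of $S_N$. We also put $\Omega:=S_{\pi(\bar x;\bar m)}(\FC)$. This is a $G$-flow, because $\pi(\FC;\bar m)=G\bar m$.

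Let $G_{\Las}$ be the normal closure of $H_M$ in $G$. The quotient map $G\to G/G_{\Las}$ factors through $t_M$, so $G_{\Las}$ has bounded index. The next fact is standard (cf.\ \cite{LP,KL}); a proof is in the appendix.

\begin{fact}\label{fact: K}
Among the subgroups $P$ such that $G_{\Las}\leqslant P\leqslant G$ and $t_M[P]$ is closed, there is a smallest one, $G_{\KP}$. It is normal, and $K:=G/G_{\KP}$ is a compact Hausdorff group in the quotient topology induced from $S_M$. If $G=\aut(\FC)$, then $K=\gal_{\KP}(T)$.
\end{fact}

Composing with the restriction $S_N\to S_M$, we get a continuous surjection $S_N\to K$ for every $N$. We write $\haar$ for the completed normalized Haar measure on $K$.

A \emph{flow} is a nonempty compact Hausdorff space $Z$ with an action by homeomorphisms. We write $C(Z)$ for the algebra of continuous real functions, with $(gf)(z)=f(g^{-1}z)$. \emph{Measures} are regular Borel probability measures, so on spaces of types they are Keisler measures. An invariant measure is \emph{ergodic} if it is an extreme point of the set of invariant measures. A flow is \emph{hereditarily amenable} if each of its subflows carries an invariant measure.

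A sequence $(f_i)_{i<\omega}$ of real functions is \emph{independent} if, for some $\alpha<\beta$, the set $\bigcap_{i\in I}\{f_i<\alpha\}\cap\bigcap_{i\in J}\{f_i>\beta\}$ is nonempty for all disjoint finite $I,J\subseteq\omega$. A function $f\in C(Z)$ is \emph{tame} if $Gf$ contains no independent sequence, and $Z$ is tame if all $f\in C(Z)$ are.

\begin{fact}[Rosenthal \cite{Ros}]\label{fact: Rosenthal}
A function $f\in C(Z)$ is tame if and only if every sequence in $Gf$ has a pointwise convergent subsequence. Consequently, the tame functions form a closed subalgebra of $C(Z)$.
\end{fact}

\begin{remark}\label{rem: closure}
The indicator of an instance of an NIP formula is tame. So Fact~\ref{fact: Rosenthal} and the Stone--Weierstrass theorem justify the examples given after Definition~\ref{def: definably tame}. They also show that powers of tame flows are tame. A power of $S_\Sigma(\FC)$ is a factor of the space of types extending a union of copies of $\Sigma$ in disjoint variables. Therefore the definably tame flows are closed under subflows, factors and powers. In particular, if $Z$ is definably tame, then so is its Ellis flow $E(Z)\subseteq Z^Z$.
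\end{remark}

\begin{remark}\label{rem: lift}
Let $Z,Y,X,\Sigma$ be as in Definition~\ref{def: definably tame} and let $f\in C(Z)$. Pull $f$ back to $Y$, extend it continuously to $X$, and pull it back to $S_\Sigma(\FC)$. We call the resulting function $F$ a \emph{lift} of $f$. It is tame, and for each $z\in Z$ there is $p\in S_\Sigma(\FC)$ with $F(gp)=f(gz)$ for all $g\in G$. In particular, $Z$ is tame.

Being a uniform limit of locally constant functions, $F$ factors through a continuous function on $S_\Sigma(M\bar b)$ for some countable tuple $\bar b$. We call $\bar b$ a \emph{base} of $f$. If $\sigma,\sigma'\in H_M$ agree on $\bar b$, then $\sigma f=\sigma' f$.
\end{remark}

The openness property from the introduction takes the following abstract form. The functions in it need not be continuous.

\begin{definition}\label{def: robust}
A uniformly bounded family $\CF$ of real functions on a compact Hausdorff space $S$ is \emph{robustly dependent} if for all $\alpha<\beta$ there are $r\geqslant1$ and open sets $\Theta_\eta\subseteq S^r$, for $\eta\in\{0,1\}^r$, such that $\bigcap_\eta\Theta_\eta=\emptyset$ and
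$$A_{\eta_1}(u)\times\cdots\times A_{\eta_r}(u)\subseteq\Theta_\eta\qquad\text{for all }u\in\CF\text{ and all }\eta.$$
Here $A_0(u):=\{u<\alpha\}$ and $A_1(u):=\{u>\beta\}$. A single function $u$ is robustly dependent if $\{u\}$ is.
\end{definition}

Recall that $u\colon S\to\mathbb R$ is \emph{fragmented} if for every $\epsilon>0$, every nonempty $D\subseteq S$ has a nonempty relatively open subset $O$ with $\diam u[O]<\epsilon$. Bounded fragmented functions are measurable for the completion of every measure on $S$; see e.g.\ \cite[Fact 3.2]{HKa}.

\begin{lemma}\label{lemma: robust}
\begin{enumerate}
\item Let $\chi\colon S'\to S$ be a continuous surjection of compact Hausdorff spaces. A family $\CF$ on $S$ is robustly dependent if and only if $\{u\circ\chi:u\in\CF\}$ is.
\item If $u$ is robustly dependent and $\alpha<\beta$, then there is no nonempty $D\subseteq S$ in which both $D\cap\{u<\alpha\}$ and $D\cap\{u>\beta\}$ are dense.
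\item Every robustly dependent function is fragmented.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Witnesses on $S$ give witnesses on $S'$ by taking preimages. Given witnesses $\Theta'_\eta$ on $S'$, let $\Theta_\eta$ be the set of points of $S^r$ whose whole fiber lies in $\Theta'_\eta$. These sets are open by compactness, and they contain the required products. They have no common point because the fibers are nonempty.

(2) Otherwise, the finitely many sets $\Theta_\eta\cap D^r$ are open and dense in $D^r$, so they have a common point.

(3) Let $\delta$ be the infimum of $\diam u[O]$ over the nonempty relatively open $O\subseteq D$, and suppose $\delta>0$. Choose $O$ with $\diam u[O]<5\delta/4$. Put $\alpha:=\inf u[O]+\delta/4$ and $\beta:=\sup u[O]-\delta/4$. Then $\alpha<\beta$, and every nonempty relatively open subset of $O$ meets both $\{u<\alpha\}$ and $\{u>\beta\}$. This contradicts (2).
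\end{proof}

\section{F-generic points}\label{sec: fgen}
In this section and the next, $Z$ is a definably tame $G$-flow, and $Y,X,\Sigma$ are as in Definition~\ref{def: definably tame}. For $f\in C(Z)$ and $z\in Z$, we put
$$f_z(g):=f(gz)\qquad(g\in G).$$
When $f_z$ factors through a quotient of $G$, such as $S_N$ or $K$, we keep the same name for the induced function.

\subsection{Points invariant over a model}
We first show that $H_M$-fixed points exist in abundance. When the whole theory is NIP, this follows from the equality of forking and dividing over models \cite{CK}. The argument below needs only tameness of $X$.

\begin{proposition}\label{prop: fixed point}
Every nonempty closed $H_M$-invariant subset of $Z$ contains an $H_M$-fixed point.
\end{proposition}

\begin{proof}
After taking the preimage in $Y$, it suffices to show that a minimal $H_M$-subflow $W$ of $X$ is a single point. Suppose not, and choose $f\in C(X)$ which takes on $W$ both a value below $0$ and a value above $1$.

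\begin{clm*}
If $U_1,\ldots,U_l\subseteq W$ are nonempty and relatively open, then for some $\sigma\in H_M$ each $U_j$ meets both $\{\sigma f<0\}$ and $\{\sigma f>1\}$.
\end{clm*}

Choose $u_j\in C(X)$ with $\emptyset\neq W\cap\{u_j>0\}\subseteq U_j$. By minimality, there is a finite $Q\subseteq H_M$ such that $W\subseteq\bigcup_{\tau\in Q}\{\tau u_j>0\}$ for every $j$. Let $\bar b$ be a base of $f$ and let $\bar d$ be a common base of the $u_j$. Choose $\sigma\in H_M$ such that the type of $\sigma\bar b$ over $M\bar d\,(\tau\bar d)_{\tau\in Q}$ is finitely satisfiable in $M$.

Fix $j$ and $w\in W$, and take $\tau\in Q$ with $(\tau u_j)(w)>0$. Since $\tau\bar d\equiv_M\bar d$, finite satisfiability gives $\tau\bar d\equiv_{M\sigma\bar b}\bar d$. So some $\gamma\in H_M$ fixes $\sigma\bar b$ and sends $\tau\bar d$ to $\bar d$. Then $\gamma\sigma f=\sigma f$ and $\gamma\tau u_j=u_j$, whence
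$$(\sigma f)(\gamma w)=(\sigma f)(w),\qquad u_j(\gamma w)=(\tau u_j)(w)>0.$$
Thus $\sigma f$ takes on $U_j$ every value that it takes on $W$. The claim follows.

Now choose $\sigma_0,\sigma_1,\ldots\in H_M$ recursively. To get $\sigma_i$, apply the claim to the $2^i$ subsets of $W$ obtained by requiring, for each $j<i$, either $\sigma_jf<0$ or $\sigma_jf>1$. The sequence $(\sigma_if)_{i<\omega}$ is independent, contradicting tameness of $X$.
\end{proof}

The next lemma is the main tool of the paper. Combined with Lemma~\ref{lemma: robust}, it is a uniform strengthening of Simon's theorem \cite{Sim15} on the defining functions of invariant $\varphi$-types.

\begin{lemma}\label{lemma: key}
Let $f\in C(Z)$ and let $N$ contain a base of $f$. For every $H_M$-fixed $z\in Z$, the function $f_z$ is constant on the sets $H_NgH_M$, and so is defined on $S_N$. The family
$$\{f_z\;:\;z\in Z\text{ is }H_M\text{-fixed}\}$$
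is robustly dependent on $S_N$.
\end{lemma}

\begin{proof}
The first assertion holds because $H_N$ fixes $f$ and $H_M$ fixes $z$. Let $F$ be a lift of $f$ which factors through $S_\Sigma(N)$, and let $\bar v$ be the variables of $\Sigma$. Given $\alpha<\beta$, choose $\alpha<\alpha'<\beta'<\beta$. By compactness, there are $\CL$-formulas $\varphi_0,\varphi_1$ such that, in $S_\Sigma(\FC)$,
\begin{gather*}
\{F\leqslant\alpha\}\subseteq[\varphi_0(\bar v;\bar n)]\subseteq\{F<\alpha'\},\\
\{F\geqslant\beta\}\subseteq[\varphi_1(\bar v;\bar n)]\subseteq\{F>\beta'\}.
\end{gather*}
For a finite conjunction $\theta$ of formulas from $\Sigma$ and for $\eta\in\{0,1\}^r$, put
$$\psi^\theta_\eta(\bar y_1,\ldots,\bar y_r):=\exists\bar v\Big(\theta(\bar v)\wedge\bigwedge_{i\leqslant r}\varphi_{\eta_i}(\bar v;\bar y_i)\Big).$$

We claim that, for some $\theta$ and $r$, no tuple from $(G\bar n)^r$ satisfies all the formulas $\psi^\theta_\eta$. Otherwise, as $G\bar n$ is type-definable, saturation gives $g_i\in G$, $i<\omega$, such that $\Sigma(\bar v)\cup\{\varphi_{\eta_i}(\bar v;g_i\bar n):i<\omega\}$ is consistent for every $\eta\in\{0,1\}^\omega$. Then $(g_iF)_{i<\omega}$ is independent, which is impossible. Fix such $\theta$ and $r$.

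Consider the sets
$$C_\eta:=\big\{(t_N(g_1),\ldots,t_N(g_r))\;:\;g_i\in G,\ \models\neg\psi^\theta_\eta(g_1^{-1}\bar n,\ldots,g_r^{-1}\bar n)\big\}.$$
The types over $N$ of tuples from $(G\bar n)^r$ satisfying $\neg\psi^\theta_\eta$ form a compact set. We obtain $C_\eta$ from it by restricting to each of the $r$ blocks of variables and applying $\iota$. So $C_\eta$ is closed. By the choice of $\theta$ and $r$, the sets $C_\eta$ cover $S_N^r$. Hence the open sets $\Theta_\eta:=S_N^r\setminus C_\eta$ have empty intersection.

Let $z$ be $H_M$-fixed and let $q_i\in A_{\eta_i}(f_z)$ for $i\leqslant r$. Take $p\in S_\Sigma(\FC)$ with $F(gp)=f(gz)$ for all $g\in G$. For \emph{any} $g_1,\ldots,g_r\in G$ with $t_N(g_i)=q_i$, we have $\varphi_{\eta_i}(\bar v;\bar n)\in g_ip$, that is, $\varphi_{\eta_i}(\bar v;g_i^{-1}\bar n)\in p$. As $\theta\in p$, we get $\models\psi^\theta_\eta(g_1^{-1}\bar n,\ldots,g_r^{-1}\bar n)$. Therefore $(q_1,\ldots,q_r)\in\Theta_\eta$.
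\end{proof}

\subsection{Lascar invariance and KP-invariance}
Define $\rho\colon\Omega\to G/G_{\Las}$ by $\rho(q):=hG_{\Las}$, where $h\in G$ and $h\bar m\models q|_M$. This map is $G$-equivariant: if $h\bar m$ realizes $q$ over $M\cup g^{-1}M$, then $gh\bar m\models(gq)|_M$. The following is a form of the fact that the map from the Ellis semigroup to the Lascar group is a homomorphism \cite{KPR}.

\begin{lemma}\label{lemma: limit}
Let $q,q'\in\Omega$, let $g\in G$, and let $(g_i)$ be a net in $G$ such that $t_M(g_i)\to t_M(g)$ and $g_iq\to q'$. Then $\rho(q')=g\rho(q)$.
\end{lemma}

\begin{proof}
Let $h\bar m\models q|_M$ and let $\bar a_i$ realize $q$ over $M\cup g_i^{-1}M$. Then $g_i\bar a_i\models(g_iq)|_M$ and $(g_i\bar m,g_i\bar a_i)\equiv(\bar m,h\bar m)$. Let $(\bar m',\bar a)$ realize a cluster point of the net $\tp(g_i\bar m,g_i\bar a_i/M)$. We have
$$\bar m'\equiv_Mg\bar m,\qquad\bar a\models q'|_M,\qquad(\bar m',\bar a)\equiv(\bar m,h\bar m).$$
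Take $g'\in\aut(\FC)$ sending $(\bar m,h\bar m)$ to $(\bar m',\bar a)$. Then $g'\in H_MgH_M\subseteq gG_{\Las}$ and $\bar a=g'h\bar m$. So $\rho(q')=g'hG_{\Las}=g\rho(q)$.
\end{proof}

For complete types in NIP theories and $G=\aut(\FC)$, the next proposition is due to Hrushovski and Pillay \cite[Proposition 2.11]{HP}.

\begin{proposition}\label{prop: Lascar KP}
Every $G_{\Las}$-fixed point $z\in Z$ is $G_{\KP}$-fixed.
\end{proposition}

\begin{proof}
Let $P\geqslant G_{\Las}$ be the stabilizer of $z$. By Fact~\ref{fact: K}, it suffices to show that $t_M[P]$ is closed.

For $f\in C(Z)$, the function $f_z$ factors through $G/G_{\Las}$, and hence through $S_M$. It is robustly dependent on $S_M$ by Lemmas~\ref{lemma: key} and~\ref{lemma: robust}(1). Thus
$$u_f(q):=f\big(\rho(q)^{-1}z\big)=f_z\big(\iota(q|_M)\big)$$
is robustly dependent on $\Omega$. By equivariance of $\rho$, it is $P$-invariant. Fix a minimal $P$-subflow $W\subseteq\Omega$. Every nonempty $P$-invariant subset of $W$ is dense in $W$. So, by Lemma~\ref{lemma: robust}(2), each $u_f$ is constant on $W$.

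Now let $g_i\in P$ and $t_M(g_i)\to t_M(g)$, where $g\in G$. Choose $q\in W$ and write $\rho(q)=hG_{\Las}$. Passing to a subnet, we may assume that $g_iq\to q'\in W$. Lemma~\ref{lemma: limit} gives
$$f(h^{-1}g^{-1}z)=u_f(q')=u_f(q)=f(h^{-1}z)$$
for every $f\in C(Z)$. Hence $g^{-1}z=z$, so $g\in P$.
\end{proof}

It remains to connect $G_{\Las}$ with bounded orbits and invariant measures. One standard argument does both.

\begin{lemma}\label{lemma: seminorm}
Let $\|\cdot\|$ be a $G$-invariant seminorm on $C(Z)$, let $f\in C(Z)$, and let $\aleph_0\leqslant\lambda<\kappa$. Suppose that for no $\delta>0$ does $Gf$ contain $\lambda$ functions at pairwise distance $\delta$. Then $\|\sigma f-f\|=0$ for all $\sigma\in H_M$.
\end{lemma}

\begin{proof}
Let $\bar b$ be a base of $f$. Take $\sigma_i\in H_M$ such that $(\sigma_i\bar b)_{i<\lambda}$ is a Morley sequence, over $M\bar b\,\sigma\bar b$, of a global coheir of $\tp(\bar b/M)$. The pairs $(\bar b,\sigma_0\bar b)$, $(\sigma\bar b,\sigma_0\bar b)$ and $(\sigma_i\bar b,\sigma_j\bar b)$, for $i<j$, are all $H_M$-conjugate. Therefore
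$$\|f-\sigma_0f\|=\|\sigma f-\sigma_0f\|=\|\sigma_if-\sigma_jf\|\qquad(i<j<\lambda).$$
By assumption the common value is $0$, and we apply the triangle inequality.
\end{proof}

\begin{theorem}\label{thm: fgen}
A point of $Z$ is f-generic if and only if it is $G_{\KP}$-fixed. In particular, $\fGen(Z)$ is closed and $G$-invariant. It contains the support of every invariant measure on $Z$.
\end{theorem}

\begin{proof}
A $G_{\KP}$-fixed point is f-generic because $K$ is bounded. Conversely, let $z$ be f-generic. Apply Lemma~\ref{lemma: seminorm} to $\|f\|:=\sup_{Gz}|f|$ and $\lambda:=(2^{|Gz|+\aleph_0})^+$. It shows that $H_M$ fixes $Gz$ pointwise. Then so does its normal closure $G_{\Las}$, and Proposition~\ref{prop: Lascar KP} applies.

Let $\mu$ be an invariant measure and $f\in C(Z)$. By Fact~\ref{fact: Rosenthal} and dominated convergence, every sequence in $Gf$ has an $L^1(\mu)$-convergent subsequence. So Lemma~\ref{lemma: seminorm} applies to the $L^1(\mu)$-seminorm with $\lambda=\aleph_0$. Thus $\sigma f=f$ on $\supp(\mu)$ for all $\sigma\in H_M$ and all $f$. It follows that $H_M$ fixes the $G$-invariant set $\supp(\mu)$ pointwise, and we finish as before.
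\end{proof}

\section{Haar averages and invariant measures}\label{sec: decomposition}

\subsection{Uniform approximation}
We show that a robustly dependent family on $K$, if closed under translations, is uniformly Riemann integrable. The idea that a boundary of positive Haar measure produces independence is known for a single set; see \cite{Sim17,FGJO}. Here we apply it to a limit of approximate boundaries of different functions.

\begin{proposition}\label{prop: Riemann}
Let $\CF$ be a robustly dependent family on $K$ which is closed under right translations. Then every $u\in\CF$ is $\haar$-measurable, and for every $\epsilon>0$ there are $k_1,\ldots,k_s\in K$ such that
$$\Big|\int_Ku\,d\haar-\frac1s\sum_{j\leqslant s}u(k_j)\Big|<\epsilon\qquad\text{for all }u\in\CF.$$
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of symmetric open neighborhoods of $1\in K$.

\begin{clm*}
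For all $\alpha<\beta$ and $\delta>0$, there is $V\in\mathcal V$ such that
$$\haar\big(VA_0(u)\cap VA_1(u)\big)<\delta\qquad\text{for all }u\in\CF.$$
\end{clm*}

Let $r$ and $\Theta_\eta$ be as in Definition~\ref{def: robust}. Suppose that for each $V\in\mathcal V$ there is $u_V\in\CF$ such that the open set $B_V:=VA_0(u_V)\cap VA_1(u_V)$ has measure at least $\delta$. Fix an ultrafilter on $\mathcal V$ containing $\{V:V\subseteq V_0\}$ for every $V_0\in\mathcal V$. The phrase ``for most $V$'' refers to this ultrafilter.

Let $D$ be the set of $k\in K$ such that every neighborhood of $k$ meets $B_V$ for most $V$. This set is closed. A compact set disjoint from $D$ is disjoint from $B_V$ for most $V$, so it has measure at most $1-\delta$. By regularity, $\haar(D)\geqslant\delta$.

Every open set $O$ meeting $D$ meets both $A_0(u_V)$ and $A_1(u_V)$ for most $V$. Indeed, choose $V_0\in\mathcal V$ and an open $O'$ meeting $D$ with $V_0O'\subseteq O$. For most $V$, we have $V\subseteq V_0$ and $O'\cap B_V\neq\emptyset$, which suffices.

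Hence, for each $\eta$, every open box around a point of $D^r$ meets $\prod_iA_{\eta_i}(u_V)$ for some $V$. Since $\CF$ is closed under right translations, $\prod_i\big(A_{\eta_i}(u_V)k\big)\subseteq\Theta_\eta$ for all $k\in K$. We conclude that
$$Q:=\{(d_1k,\ldots,d_rk)\;:\;d_i\in D,\ k\in K\}\subseteq\overline{\Theta_\eta}\qquad\text{for every }\eta.$$

By continuity of translation in $L^1(K)$, there is $U\in\mathcal V$ such that $\haar(D\setminus c^{-1}D)<\delta/r$ for all $c\in U$. If $c_1,\ldots,c_r\in U$, then $\bigcap_ic_i^{-1}D\neq\emptyset$, which means that $(c_1,\ldots,c_r)\in Q$. So each $\Theta_\eta\cap U^r$ is open and dense in $U^r$. This contradicts $\bigcap_\eta\Theta_\eta=\emptyset$ and proves the claim.

We may assume that the functions in $\CF$ take values in $[0,1]$. Fix an integer $l\geqslant1$. Take $V\in\mathcal V$ which satisfies the claim for $\delta=1/l^2$ and all pairs $(\alpha,\beta)=(j/l,(j+1)/l)$ with $0\leqslant j<l$. For $u\in\CF$, the functions
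$$u^-(k):=\inf u[Vk],\qquad u^+(k):=\sup u[Vk]$$
are semicontinuous, and $u^-\leqslant u\leqslant u^+$. If $u^+(k)-u^-(k)>2/l$, then $k$ lies in $VA_0(u)\cap VA_1(u)$ for one of these $l$ pairs. Therefore
$$\int_K(u^+-u^-)\,d\haar\leqslant\frac3l.$$
As $l$ is arbitrary, $u$ is $\haar$-measurable.

By compactness, choose a finite Borel partition $(P_j)$ of $K$ and points $k_j$ with $P_j\subseteq Vk_j$. For $k\in P_j$, we have $|u(k)-u(k_j)|\leqslant u^+(k)-u^-(k)$. Thus $\sum_j\haar(P_j)u(k_j)$ is within $3/l$ of $\int u\,d\haar$ for every $u\in\CF$. To finish, take $3/l<\epsilon$, replace the weights $\haar(P_j)$ by nearby rational weights, and repeat the points $k_j$ accordingly.
\end{proof}

\begin{cor}\label{cor: approximation}
Part (2) of Theorem~\ref{thm: main} holds. Moreover, for $p\in\fGen(Z)$ and $g\in G$, we have $\mu_{gp}=\mu_p$ and $\supp(\mu_p)\subseteq\overline{Gp}$.
\end{cor}

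\begin{proof}
Fix $f\in C(Z)$. By Theorem~\ref{thm: fgen}, the functions $f_p$, for $p\in\fGen(Z)$, are defined on $K$. They form a robustly dependent family by Lemmas~\ref{lemma: key} and~\ref{lemma: robust}(1). It is closed under right translations because $f_p(kg)=f_{gp}(k)$. Proposition~\ref{prop: Riemann} now gives measurability and the uniform approximation.

The functional $f\mapsto\int f_p\,d\haar$ is linear, positive and unital, and it vanishes on functions vanishing on $Gp$. So it defines a measure $\mu_p$ supported in $\overline{Gp}$. Left invariance of $\haar$ makes $\mu_p$ invariant, and right invariance gives $\mu_{gp}=\mu_p$.
\end{proof}

\subsection{Ergodic measures}
Parts (3) and (4) are formal consequences of the uniform approximation.

\begin{proof}[Proof of Theorem~\ref{thm: main}(3) and (4)]
If $\fGen(Z)$ is empty, there are no invariant measures and nothing to prove. Otherwise, write $\Phi(p):=\mu_p$. For $f\in C(Z)$, the function $p\mapsto\mu_p(f)$ is a uniform limit on $\fGen(Z)$ of averages of translates of $f$. Thus $\Phi$ is continuous, and its image $\mathcal E$ is compact.

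An invariant measure $\mu$ is supported in $\fGen(Z)$, and it gives each of those averages the integral $\mu(f)$. Passing to the limit, we get
\begin{equation}\label{eq: decomposition}\tag{$\dagger$}
\mu(f)=\int_{\fGen(Z)}\mu_q(f)\,d\mu(q)\qquad(f\in C(Z)).
\end{equation}

Fix $p\in\fGen(Z)$. Since $\Phi$ is continuous and constant on orbits, it is constant on $\overline{Gp}$. By \eqref{eq: decomposition}, $\mu_p$ is the only invariant measure on $\overline{Gp}$. If $\mu_p$ is a proper convex combination of two invariant measures, then both are supported in $\overline{Gp}$, and so both equal $\mu_p$. Hence $\mu_p$ is ergodic.

If $W\subseteq\overline{Gp}$ is a subflow and $q\in W$, then $\supp(\mu_p)=\supp(\mu_q)\subseteq W$. So $\supp(\mu_p)$ is the only minimal subflow of $\overline{Gp}$.

By \eqref{eq: decomposition}, every invariant $\mu$ is the barycenter of the measure $\Phi_*\mu$ on $\mathcal E$. An extreme point of a compact convex set is the barycenter only of its own Dirac measure \cite[Proposition 1.4]{Phe}. So every ergodic measure lies in $\mathcal E$, and $\Erg(Z)=\mathcal E$.

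Finally, suppose that $\mu$ is the barycenter of a measure $\Lambda$ on $\mathcal E$, and let $\xi\in C(\mathcal E)$. For $\nu\in\mathcal E$, the continuous function $\xi\circ\Phi$ is constantly equal to $\xi(\nu)$ on $\supp(\nu)$. Therefore
$$\int\xi\circ\Phi\,d\mu=\int_{\mathcal E}\Big(\int\xi\circ\Phi\,d\nu\Big)d\Lambda(\nu)=\int_{\mathcal E}\xi\,d\Lambda.$$
This shows that $\Lambda=\Phi_*\mu$.
\end{proof}

Thus the invariant measures on $Z$, if there are any, form a Bauer simplex.

\subsection{Hereditary amenability}
To produce invariant measures, we convolve an $H_M$-fixed point with an invariant measure on $\Omega$. This is a local version of the $\ast$-product of \cite{GHK}.

\begin{proof}[Proof of Theorem~\ref{thm: main}(5)]
Let $\omega$ be an invariant measure on $\Omega$. By Remark~\ref{rem: closure}, we may assume that $Z$ is minimal. It suffices to find an invariant measure on $Z$, since its support must be $Z$ and Theorem~\ref{thm: fgen} applies.

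By Proposition~\ref{prop: fixed point}, there is an $H_M$-fixed point $z\in Z$. For $f\in C(Z)$ and $q\in\Omega$, choose $N$ containing a base of $f$, and $g\in G$ with $g\bar m\models q|_N$. Put
$$\hat f(q):=f(gz).$$
Any other choice of $g$ lies in $H_NgH_M$ and gives the same value. The value is also independent of $N$, since any two choices lie in a common small model.

The map $f\mapsto\hat f$ is linear, positive and unital. To see that it is equivariant, fix $\gamma\in G$. Take $N$ containing bases of $f$ and $\gamma f$, and let $g\bar m$ realize $q$ over $N\cup\gamma^{-1}N$. Then $\gamma g\bar m\models(\gamma q)|_N$, so
$$\widehat{\gamma f}(\gamma q)=(\gamma f)(\gamma gz)=\hat f(q).$$

The function $\hat f$ is the pullback of a function on $S_{\pi(\bar x;\bar m)}(N)$. The pullback of the same function along the surjection $S_N\to S_{\pi(\bar x;\bar m)}(N)$ is $f_z$. By Lemmas~\ref{lemma: key} and~\ref{lemma: robust}, $\hat f$ is fragmented, and so it is measurable for the completion of $\omega$. Hence $f\mapsto\int\hat f\,d\omega$ defines an invariant measure on $Z$.
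\end{proof}

\begin{cor}
If $T$ is NIP, then the following are equivalent:
\begin{enumerate}
\item some type in $\Omega$ has bounded $G$-orbit;
\item $\Omega$ carries a $G$-invariant measure;
\item for every tuple of variables $\bar v$, the $G$-flow $S_{\bar v}(\FC)$ is hereditarily amenable.
\end{enumerate}
\end{cor}

\begin{proof}
All these flows are definably tame. So (1)$\Leftrightarrow$(2) follows from Theorem~\ref{thm: main}(1) and (2), and (2)$\Rightarrow$(3) from Theorem~\ref{thm: main}(5). For (3)$\Rightarrow$(2), note that $\Omega$ is a subflow of $S_{\bar x}(\FC)$.
\end{proof}

\section{Bohr compactifications}\label{sec: Bohr}
Let $(A,a_0)$ be a $G$-ambit. Following \cite{HKb}, a homomorphism $\mathfrak b\colon G\to B$ with dense image in a compact group is \emph{below} $(A,a_0)$ if some continuous map $A\to B$ sends $ga_0$ to $\mathfrak b(g)$ for all $g\in G$. In this case the flow $B$ is a factor of $A$. The \emph{Bohr compactification below} $(A,a_0)$ is the universal such homomorphism. Ellis flows are pointed at the identity.

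\begin{proof}[Proof of Theorem~\ref{thm: Bohr}]
By Proposition~\ref{prop: fixed point}, $H_M$ fixes a point of $B$. Since it acts by translations, $H_M\leqslant\ker\mathfrak b$, and so $G_{\Las}\leqslant\ker\mathfrak b$. Proposition~\ref{prop: Lascar KP}, applied to $1\in B$, gives $G_{\KP}\leqslant\ker\mathfrak b$. Let $\bar{\mathfrak b}\colon K\to B$ be the induced homomorphism. For $f\in C(B)$, the function $f\circ\bar{\mathfrak b}=f_1$ is fragmented on $K$ by Lemmas~\ref{lemma: key} and~\ref{lemma: robust}.

Let $R\colon B\to U(d)$ be a continuous unitary representation and let $\epsilon>0$. Apply fragmentedness successively to the real and imaginary parts of the entries of $R$. We obtain a nonempty open $O\subseteq K$ whose image under $R\circ\bar{\mathfrak b}$ has diameter less than $\epsilon$ in the operator norm. Then $\|R(\bar{\mathfrak b}(k))-I\|<\epsilon$ for all $k$ in the neighborhood $O^{-1}O$ of $1$. So $R\circ\bar{\mathfrak b}$ is continuous. By the Peter--Weyl theorem, $\bar{\mathfrak b}$ is continuous. Its image is compact and dense, hence equal to $B$.

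Now let $T$ be NIP, let $G=\aut(\FC)$, and let $E$ be the Ellis flow of $S_{\bar c}(\FC)$. Evaluation at $\tp(\bar c/\FC)$ and restriction give continuous maps
$$E\longrightarrow S_{\bar c}(\FC)\longrightarrow S_M\longrightarrow\gal_{\KP}(T).$$
They show that $\gal_{\KP}(T)$ is below $E$. Conversely, every group compactification below $E$ is definably tame by Remark~\ref{rem: closure}. By the first part, it factors continuously through $\gal_{\KP}(T)$.
\end{proof}

For amenable NIP theories, the Ellis group of the theory is $\gal_{\KP}(T)$ \cite[Theorem 0.7]{KNS}. We obtain a local counterpart in arbitrary theories.

\begin{cor}
If $\Omega$ carries an invariant measure, then the Ellis group of every definably tame $G$-flow $Z$, with its $\tau$-topology, is a continuous homomorphic image of $K$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.2]{HKb}, the Ellis group of a tame hereditarily amenable flow is topologically isomorphic to the Bohr compactification below its Ellis flow. This applies to $Z$ by Theorem~\ref{thm: main}(5). Now use Remark~\ref{rem: closure} and Theorem~\ref{thm: Bohr}.
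\end{proof}

\section{Beyond definable tameness}\label{sec: wild}
In this section, $Z$ is an arbitrary $G$-flow, for instance a full space of types in an arbitrary theory. Call $p\in Z$ \emph{measurable} if it is $G_{\KP}$-fixed and $f_p$ is $\haar$-measurable for every $f\in C(Z)$. These are the points for which the formula defining $\mu_p$ makes sense.

To characterize the resulting measures, we combine Mackey's description of actions with pure point spectrum \cite{Mac} with the theorem of A.~and C.~Ionescu Tulcea \cite{IT}. The latter provides a unital algebra homomorphism $\ell$ from $L^\infty(K)$ to the bounded $\haar$-measurable functions on $K$ which selects a representative of each class and commutes with left translations.

\begin{proposition}\label{prop: arbitrary flows}
For an invariant measure $\mu$ on $Z$, the following are equivalent:
\begin{enumerate}
\item $\mu=\mu_p$ for some measurable $p\in Z$;
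\item $\mu$ is ergodic, and the action of $G$ on $L^2(\mu)$ factors through a strongly continuous action of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $\mu$ is ergodic if and only if all invariant elements of $L^\infty(\mu)$ are constant. If $\mu=\mu_p$, then $f\mapsto f_p$ extends to an equivariant isometric embedding $L^2(\mu)\to L^2(K)$. This gives (2).

Assume (2). Let $A\subseteq L^\infty(\mu)$ be the closed unital subalgebra of those $a$ for which $k\mapsto ka$ is norm continuous. It contains $\int\phi(k)\,kb\,d\haar(k)$ for all $\phi\in C(K)$ and $b\in L^\infty(\mu)$, so it is dense in $L^2(\mu)$. Fix a character $\chi$ of $A$, and put $(Ja)(k):=\chi(k^{-1}a)$. Then $J\colon A\to C(K)$ is an equivariant unital algebra homomorphism. By ergodicity, $\int k^{-1}a\,d\haar(k)$ is the constant $\int a\,d\mu$. So $J$ preserves integrals, and hence $L^2$-norms.

By truncation, each element of $L^\infty(\mu)$ is the $L^2$-limit of a uniformly bounded sequence from $A$. Thus $J$ extends to an equivariant, integral-preserving homomorphism $L^\infty(\mu)\to L^\infty(K)$. The character $f\mapsto\ell(Jf)(1)$ of $C(Z)$ is evaluation at some $p\in Z$. By equivariance, $f(gp)=\ell(Jf)(gG_{\KP})$ for all $g\in G$. So $p$ is measurable and $\mu_p=\mu$.
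\end{proof}

We finish with two examples, both with $G=\aut(\FC)$. The first shows that NIP cannot simply be deleted from \cite[Theorem 5.17]{HR}.

\begin{example}\label{ex: random graph}
Let $T$ be the theory of the random graph, with edge relation $R$. Here $K$ is trivial, so each $\mu_p$ is the Dirac measure at a fixed type. Define an invariant measure on $S_{\bar m}(\FC)$ by placing all coordinates outside $\FC$ and choosing their edges to $\FC$ independently with probability $1/2$. For $a\neq b$, the formula $R(x_0,a)\wedge\neg R(x_0,b)$ has measure $1/4$, but it belongs to no fixed type. By the Krein--Milman theorem, some ergodic measure is not of the form $\mu_p$.
\end{example}

The second shows that in Theorems~\ref{thm: main} and~\ref{thm: Bohr} it is not enough for the flow to be a tame subflow of a space of types.

\begin{example}\label{ex: two points}
Consider structures with two sorts $P$ and $Q$, a relation $R\subseteq Q\times P$, and equivalence relations $E_i$ on $P$, for $i<\omega$, each with at most two classes. In every finite sublanguage, the finite such structures form a Fra\"iss\'e class. Let $T$ be the resulting generic theory, which eliminates quantifiers.

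Fix $a\in P(M)$, and define $c\colon P(\FC)\to(\mathbb Z/2)^\omega$ by letting $c(b)_i=0$ if and only if $E_i(a,b)$. Then $c(gb)=c(ga)+c(b)$ for $g\in G$. Since $c$ is onto and $G$ is transitive on $P(\FC)$, the map $g\mapsto c(ga)$ induces a continuous epimorphism $K\to(\mathbb Z/2)^\omega$.

Take a discontinuous homomorphism $\chi\colon(\mathbb Z/2)^\omega\to\mathbb Z/2$. For $j\in\mathbb Z/2$, let $p_j(x)$ be the nonrealized global type of sort $Q$ which contains $R(x,b)$ exactly when $\chi(c(b))=j$. Then $gp_j=p_{j+\chi(c(ga))}$. So $\{p_0,p_1\}$ is a finite, hence tame, subflow on which $K$ acts through a discontinuous character. By Proposition~\ref{prop: arbitrary flows}, the ergodic measure $\frac12(\delta_{p_0}+\delta_{p_1})$ is not equal to $\mu_p$ for any measurable type $p$.
\end{example}

\appendix

\section{The Kim--Pillay group of a relatively type-definable subgroup}

\begin{proof}[Proof of Fact~\ref{fact: K}]
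Call a subgroup $P$ with $G_{\Las}\leqslant P\leqslant G$ \emph{closed} if $t_M[P]$ is closed. Such a $P$ is a union of fibers of $t_M$, so intersections of closed subgroups are closed. Hence $G_{\KP}$ exists.

As $P\bar m$ is $H_M$-invariant, $P$ is closed if and only if $P\bar m$ is type-definable over some small set. In that case $P\bar b$ is type-definable for every small $\bar b$, by the argument given for $G$ in Section~\ref{sec: prelim}. For $g\in G$, the set $gPg^{-1}\bar m=g[P(g^{-1}\bar m)]$ is then type-definable too. So conjugates of closed subgroups are closed, and $G_{\KP}$ is normal.

Let $\Lambda(\bar x;\bar y)$ be a partial type over $\emptyset$ with $\Lambda(\FC;\bar m)=G_{\KP}\bar m$. Elements $g,g'\in G$ have the same image in $K$ if and only if $\models\Lambda(g'\bar m;g\bar m)$. Thus the equivalence relation on $S_M$ induced by $S_M\to K$ is the continuous image of a closed set of types of pairs. It is therefore closed, and $K$ is compact Hausdorff.

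For $g,g'\in G$, the tuples $\bar a$ with $(g\bar m,\bar a)\equiv(\bar m,g'\bar m)$ are exactly the tuples $g\sigma g'\bar m$ with $\sigma\in H_M$. So for $g''\in G$, we have $gg'\in g''G_{\KP}$ if and only if
$$\exists\bar a\,\big((g\bar m,\bar a)\equiv(\bar m,g'\bar m)\ \wedge\ \Lambda(\bar a;g''\bar m)\big).$$
This condition on $(g\bar m,g'\bar m,g''\bar m)$ is type-definable over $M$. Hence multiplication on $K$ has a closed graph, and then so does inversion. By compactness, both are continuous.

Finally, let $G=\aut(\FC)$, and let $\sigma$ fix a small model $M'$ pointwise. Choose $\bar m'\equiv_{M'}\bar m$ whose type over $M'\bar m\,\sigma\bar m$ is finitely satisfiable in $M'$. Then $\bar m\equiv_{\bar m'}\sigma\bar m$, so $\sigma\in\aut(\FC/\bar m')H_M\subseteq G_{\Las}$. Thus $G_{\Las}$ is the group of Lascar strong automorphisms. It follows that $K$ is the quotient of the Lascar group by the closure of the identity, which is $\gal_{\KP}(T)$.
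\end{proof}

\end{document}
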